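\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ha}{\hat a}
\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Complete monotonicity in fixed codegree]{Complete monotonicity for elementary symmetric polynomials of fixed codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

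\begin{abstract}
Let $E_{r,n}$ be the elementary symmetric polynomial of degree $r$ in $n$ variables. Scott and Sokal conjectured that, for $r\geq 2$ and $\beta>0$, the function $E_{r,n}^{-\beta}$ is completely monotone exactly when $\beta\geq (n-r)/2$.

We prove the qualitative form of this conjecture: complete monotonicity holds above a threshold that depends only on the codegree $n-r$. We do not obtain the conjectured value of the threshold.

As applications, we determine which families of elementary symmetric polynomials have a common completely monotone negative power, and we extend Szeg\H{o}'s positivity theorem to every codegree, for large exponents.
\end{abstract}

\maketitle

\section{Introduction}

This paper bounds, independently of the number of variables, the exponent beyond which the negative powers of an elementary symmetric polynomial of given codegree are completely monotone.

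A smooth function $f$ on $\R_{>0}^n$ is \emph{completely monotone} if $(-1)^{|k|}\d^kf\geq 0$ for every multi-index $k$. Equivalently, $f$ is the Laplace transform of a positive measure. For negative powers of polynomials, the subject goes back to a problem of Friedrichs and Lewy, solved by Szeg\H{o} \cite{Sze}, on the Taylor coefficients of $E_{n-1,n}(1-z)^{-\beta}$. Scott and Sokal \cite{SS} connected it with the half-plane property and with Riesz distributions on symmetric cones. For $2\leq r\leq n$ and $\beta>0$, they conjectured \cite[Conjecture 1.11]{SS} that
\begin{equation}\label{eq:conj}
E_{r,n}^{-\beta}\text{ is completely monotone}\iff \beta\geq \frac{n-r}{2}.
\end{equation}

The conjecture holds for $r=2$ and $r=n-1$, where $E_{r,n}$ is a Lorentzian quadric or a determinant \cite{SS}. Kozhasov, Micha{\l}ek and Sturmfels proved that the condition is always necessary, and that all sufficiently large exponents work for each pair $(r,n)$ \cite[Theorems 6.4 and 6.6]{KMS}. Recently Wei \cite{Wei} showed that $\beta\geq 4096n^2$ suffices for every hyperbolic polynomial in $n$ variables. Any bound valid in that generality must grow with $n$, as the quadric shows. By contrast, \eqref{eq:conj} predicts no growth when $n-r$ is fixed. To our knowledge, this prediction was open for every $n-r\geq 2$.

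\subsection{Polynomials of fixed codegree}

\begin{thm}\label{thm:main}
For every $m\geq 1$ there is a constant $\beta_m$ such that $E_{n-m,n}^{-\beta}$ is completely monotone on $\R_{>0}^n$ for all $n>m$ and all real $\beta\geq \beta_m$.
\end{thm}

The proof uses compactness and gives no value for $\beta_m$. In particular, it leaves open whether $\beta_m=m/2$ works. It does decide when the thresholds in a family are bounded.

\begin{corollary}\label{cor:family}
Let $\mathcal F$ be a set of pairs $(r,n)$ with $2\leq r\leq n$. There exists $\beta>0$ such that $E_{r,n}^{-\beta}$ is completely monotone for all $(r,n)\in\mathcal F$ if and only if $n-r$ is bounded on $\mathcal F$.
\end{corollary}

For $m=1$ and $\beta_1=1/2$, the next statement is Szeg\H{o}'s theorem.

\begin{corollary}\label{cor:taylor}
If $\beta\geq\beta_m$ and $n>m$, then all Taylor coefficients of $E_{n-m,n}(1-z_1,\dots,1-z_n)^{-\beta}$ at $z=0$ are nonnegative.
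\end{corollary}

\subsection{The method}
Like Wei, we study the inverse Laplace integral at its saddle point. A Gaussian approximation in all variables is not available, since $n$ may be arbitrarily large compared with $\beta$. Instead we use the symmetry: all but boundedly many variables interact only through $m$ power sums. We integrate these variables separately and apply Laplace's method in the remaining, bounded dimension.

Two difficulties arise. First, taking absolute values loses a factor for each variable. We avoid this loss for the least influential variables by replacing their contour integrals with probability measures. Second, near the boundary of the support of the kernel, the phase is almost flat in the radial direction. We isolate this direction and control it with Euler's identity.

\section{Background on hyperbolicity and Laplace's method}

\subsection{Inequalities on the tube}
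Write $e_k=E_{k,n}$, and let $x^{(j)}$ denote $x$ without its $j$-th coordinate. We use the following standard consequences of \cite{Gar}. The polynomial $e_k$ is hyperbolic, and its cone $\Gamma_k$ is the component of $\{e_k\neq 0\}$ containing $\R_{>0}^n$. This cone is convex, its points have at least $k$ positive coordinates, and $e_k$ has no zeros on $\Gamma_k+i\R^n$. On this tube, $|e_k|$ does not decrease under translation by $\Gamma_k$. Setting $\varrho=e_{k+1}/e_k$, the cone $\Gamma_{k+1}\subset \R^{n+1}$ is
\begin{equation}\label{eq:cone}
\{(b_0,b)\mid b\in\Gamma_k,\ b_0+\varrho(b)>0\}.
\end{equation}
For a point $x=b+i\xi$ and a polynomial $p$, put $\|p\|=|p(x)|/p(b)$.

\begin{lemma}\label{lem:basic}
Let $b\in \Gamma_k\subset\R^n$ and $l=n-k$.
\begin{enumerate}
\item Both $|e_k(b+is\xi)|$ and $\Re\varrho(b+is\xi)$ are nondecreasing in $s\geq 0$. Moreover, $2\log\|e_k\|\leq -D^2\log e_k(b)[\xi,\xi]$.
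\item We have $\|e_k\|\geq\|e_{k-1}\|$ and $\|e_k\|\geq \|\d_je_k\|$.
\item If $l\geq 1$ and $b^+\geq b$ has positive coordinates, then $\varrho(b)\leq l/\sum' (1/b_j^+)$, where the sum omits its $l-1$ largest terms.
\item Suppose $b$ has positive coordinates. Put $u_j=1/b_j$ and $w_j=u_j(\d_je_l)(u)/e_l(u)$. Then $\|e_k\|\geq \prod_j|x_j/b_j|^{1-2w_j}$. Here $\sum w_j=l$ and $w_j\leq \max(1,u_j/u_h)w_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The claims on $e_k$ follow from $e_k(b+s\xi)=e_k(b)\prod(1+s\lambda_h)$ with $\lambda_h\in\R$. By \eqref{eq:cone}, $zb_0+\varrho(zb+\xi)$ is not real when $\Im z>0$ and $b_0>-\varrho(b)$. Hence $\Im\varrho(zb+\xi)\geq\varrho(b)\Im z$, and so
\[\varrho(zb+\xi)=\varrho(b)z+\mathrm{const}-\sum c_h/(z+\lambda_h),\qquad c_h\geq 0.\]
By homogeneity, $\Re\varrho(b+is\xi)=\varrho(b)+\sum c_hs^2/(1+s^2\lambda_h^2)$.

(2) Apply (1) to $e_k/e_{k-1}$ and to $e_k/\d_je_k=x_j+(e_k/e_{k-1})(x^{(j)})$.

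(3) By \eqref{eq:cone}, $\varrho(b)\leq\varrho(b^+)=e_{l-1}(u)/e_l(u)$ with $u=1/b^+$. Now use $l\,e_l(u)=\sum_{|S|=l-1}u^S\sum_{j\notin S}u_j$.

(4) We have $e_k(x)=e_l(1/x)\prod x_j$ and $|e_l(1/x)|\geq e_l(\Re(1/x))$. Since $\Re (1/x_j)=u_j|x_j/b_j|^{-2}$, the weighted AM--GM inequality gives the bound. The comparison of $w_j$ with $w_h$ follows by expanding $e_l$ in $u_j$ and $u_h$.
\end{proof}

Some exponents in (4) may be negative. At the price of a constant, we can make all of them positive and allow a few nonpositive coordinates.

\begin{lemma}\label{lem:lossy}
Fix $l\geq 0$ and $A\geq 1$, and let $n$ be large. Let $b\in\Gamma_{n-l}$ and $k\leq A$. Assume that $|b_j|\leq A$ for $j\leq k$, that $1/A\leq b_h\leq 2b_j$ for $k<h\leq j$, and that
\begin{equation}\label{eq:ratio}
\varrho_j:=(e_{n-l-1}/e_{n-l-2})(b^{(j)})\leq A\quad\text{for all }j.
\end{equation}
Put $\zeta_j=1+i\xi_j$ for $j\leq k$, and $\zeta_j=x_j/b_j$ otherwise. Then, for all $\xi$,
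\[\log\|e_{n-l}\|\geq \sum_j(1-p_j)\log|\zeta_j|-C,\]
where the numbers $p_j$ are independent of $\xi$ and satisfy
\begin{equation}\label{eq:p}
0\leq p_j\leq \min(1-c,\,C/j),\qquad \sum p_j\leq C.
\end{equation}
The constants $c,C>0$ depend only on $l$ and $A$.
\end{lemma}

\begin{proof}
Let $r=n-l$ and $g_j=e_{r-2}(x^{(j)})$. The identity $x_jg_j=e_{r-1}-\d_je_r$ and Lemma \ref{lem:basic}(2) give $|x_j|\,\|g_j\|\leq (b_j+2\varrho_j)\|e_r\|$. Also $\|g_j\|\leq\|e_r\|$. Thus
\[\log\|e_r\|\geq \log|\zeta_j|+\log\|g_j\|-C.\]
Let $K$ be a large square and $k\leq d<k+K$. Differentiate $g_j$ in all its variables of index at most $d$, and apply Lemma \ref{lem:basic}(2) and (4). For $h\neq j$, this gives $|\zeta_h|$ the exponent $0$ if $h\leq d$, and $1-2w_h$ if $h>d$. Here $w_h\leq 4(l+1)/(h-d)$ and $\sum w_h=l+1$.

Average these inequalities over $d$ and over $j\leq k+\sqrt K$. The coefficient of $\log|\zeta_h|$ is then at least $1/(k+\sqrt K)-O(K^{-1}\log K)$ for every $h$. Fix $K$ so that this is positive. The remaining conditions in \eqref{eq:p} follow from the bounds on $w_h$.
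\end{proof}

\subsection{Laplace's method}
Let $\Theta=\Theta_\nu\to\infty$. In the next two lemmas, $f_\nu\to f$ is a uniformly convergent sequence of holomorphic functions, and $p$ is a complex vector parameter. Both lemmas are standard in analytic microlocal analysis; see \cite[\S\S 2--4]{Sjo}.

\begin{lemma}\label{lem:laplace}
Let $D\subset\R^d$ be a closed ball about $0$, and let the $f_\nu(s,p)$ be defined on a fixed complex neighbourhood of $D\times\{0\}$. Suppose that $f(0,0)=0$, $\nabla_sf(0,0)=0$ and $\Re f(s,0)\leq -c|s|^2$ on $D$. For large $\nu$ and $p$ in a fixed small ball, $f_\nu(\cdot,p)$ has a unique critical point near $0$. If $f_\nu^*(p)$ and $f_\nu''$ are the value and the Hessian there, then uniformly in $p$
\[\int_De^{\Theta f_\nu(s,p)}ds=(2\pi/\Theta)^{d/2}\det(-f_\nu'')^{-1/2}e^{\Theta f^*_\nu(p)}(1+o(1)).\]
\end{lemma}

A small holomorphic perturbation of $f_\nu$ of size $\eta$ changes $f_\nu^*$ by $O(\eta)$.

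\begin{lemma}\label{lem:fourier}
Let $f_\nu(v,p)$ be defined near $0$, with $v\in\C^m$. Suppose that $f(0,0)=0$, $\nabla_vf(0,0)=0$, and $f_{vv}(0,0)$ is real and positive definite. Let $f_\nu^*(y,p)$ be the critical value of $f_\nu(v,p)-y\cdot v$. There are holomorphic functions $G_\nu=\Theta^{m/2}\exp(\Theta f_\nu^*+O(1))$ near $0$ with the following property. For each small $\rho>0$ there is $c>0$ such that
\[e^{\Theta f_\nu(v,p)}=\int_{y\in\R^m,\ |y|\leq\rho}G_\nu(y,p)e^{\Theta y\cdot v}dy+O(e^{-c\Theta})\qquad (|v|,|p|\leq c).\]
\end{lemma}

\begin{proof}
Take a cutoff function $\chi$ with small support, equal to $1$ near $0$, and set
\[G_\nu(y,p)=(\Theta/2\pi)^m\int_{\R^m}\chi(w)e^{\Theta(f_\nu(iw,p)-iy\cdot w)}dw.\]
Lemma \ref{lem:laplace} gives its asymptotics. For real $|y|\geq\rho$, integrate by parts $m+1$ times. Then push the contour slightly in the direction $-iy/|y|$ near $w=0$. This gives $G_\nu=O(e^{-c\Theta}|y|^{-m-1})$ for small $p$, so Fourier inversion proves the formula for small imaginary $v$. The error term is holomorphic in $v$ and is $O(e^{C\Theta})$. The two-constants theorem extends the estimate to a smaller complex ball.
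\end{proof}

\section{The saddle point}

\subsection{Setup}
Suppose that Theorem \ref{thm:main} fails for some $m$. Since
\[\lim_{x_0\to\infty}x_0^{-1}E_{r+1,n+1}(x_0,x)=E_{r,n}(x),\]
a failure in some number of variables persists in every larger number. So there are $\beta_\nu\to\infty$ and $n_\nu\to\infty$ such that $E^{-\beta}$ is not completely monotone, where $E=E_{n+1-m,\,n+1}(x_0,\dots,x_n)$.

We suppress $\nu$, take it large, and pass to subsequences freely. The constants $c,C>0$ may depend on the sequence, but not on $\nu$. All $o(\cdot)$ terms refer to $\nu\to\infty$.

By Lemma \ref{lem:basic}(4), $E^{-\beta}$ is integrable on $(1,\dots,1)+i\R^{n+1}$. By homogeneity and monotonicity, it is integrable on $b+i\R^{n+1}$ for every $b$ in its cone $\Gamma$. Its inverse Laplace transform is therefore a real, continuous, homogeneous function supported on the dual cone $\Gamma^*$. This function takes both signs, so it vanishes at an interior point $(T,t)$ of $\Gamma^*$.

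Minimizing $Tx_0+t\cdot x-\beta\log E$ on $\Gamma$ gives a point $(a_0,a)$ with $(T,t)=\beta\nabla\log E(a_0,a)$. After permuting and rescaling, we may assume that
\[a_0\leq a_1\leq\dots\leq a_n,\qquad a_m>0,\qquad \sum_{j>m}1/a_j=1.\]
Write $E=P(x)(x_0+q(x))$, where $P=e_{n-m}$, $P_1=e_{n-m+1}$ and $q=P_1/P$. Then $T=\beta/(a_0+q(a))$. As in \cite{SS} and \cite[\S 6]{KMS}, we remove $x_0$ with the gamma integral. This yields
\begin{equation}\label{eq:zero}
\int_{a+i\R^n}e^{\Phi(x)}dx=0,\qquad \Phi=t\cdot x-Tq-\beta\log P,\qquad \nabla\Phi(a)=0.
\end{equation}
Our aim is to contradict \eqref{eq:zero}.

We have $q(a)>0$, since either $a_0\leq 0$ or all coordinates are positive. Raising $a_1,\dots,a_m$ to $a_{m+1}$ in Lemma \ref{lem:basic}(3) gives $q(a)\leq m$. Hence $a_0>-m$. We may assume that each of $a_1,\dots,a_m$ either converges or tends to $\infty$. Let $Z\subset\{1,\dots,m\}$ index the convergent ones, and set
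\[O=\{1,\dots,n\}\setminus Z,\qquad u_j=1/a_j\quad(j\in O).\]
Then $\sum_Ou_j\to 1$ and $u_j\leq C/j$. If $|Z|<m$, then $\max_Ou_j\to 0$. If $Z\neq\emptyset$, then $T\geq c\beta$.

Let $\pi_s=\sum_Ox_j^{-s}$ and $\pi=(\pi_1,\dots,\pi_m)$, and expand
\[\Psi(w)=\prod_Z(w+x_j)\prod_O(1+w/x_j)=\sum\psi_lw^l.\]
For $l\leq m$, the coefficient $\psi_l$ is a fixed real polynomial in $(x_Z,\pi)$, and $\d\psi_l/\d\pi_1=\psi_{l-1}$. With $Q=\psi_m$, we have
\[P=Q\prod_Ox_j,\qquad P_1=\psi_{m-1}\prod_Ox_j,\qquad q=\psi_{m-1}/Q.\]
We may assume that, at $x=a$, the polynomials $\Psi$ converge locally uniformly to an entire function $\Psi_\infty$. It belongs to the Laguerre--P\'olya class.

\begin{lemma}\label{lem:limit}
We have $\lim Q(a)>0$. If $\lim q(a)=0$, then $|Z|=m$ and $a_Z\to 0$.
\end{lemma}

\begin{proof}
The product over $O$ tends to a function $1+w+\cdots$, which equals $e^w$ if $|Z|<m$. Thus $\Psi_\infty$ is not a polynomial of degree at most $m$, and it vanishes at $0$ to order at most $m$.

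If $Q(a)\to 0$, then also $\psi_{m-1}(a)\to0$, so $\Psi_\infty^{(m-1)}$ has a multiple zero at $0$. For a nonconstant Laguerre--P\'olya function, a multiple zero of the derivative is a zero of the function. So $\Psi_\infty$ vanishes to order at least $m+1$, a contradiction.

If $q(a)\to0$, then $\liminf a_0\geq 0$, so all zeros of $\Psi_\infty$ are nonpositive. Its coefficient of $w^{m-1}$ can then vanish only if $w^m$ divides $\Psi_\infty$.
\end{proof}

We call the sequence \emph{regular} if $\lim q(a)>0$, and \emph{flat} otherwise. In the regular case, put $\omega_0=\omega=1$. In the flat case, put $\omega_0=|a_Z|$ and $\omega=\max(\omega_0,\sqrt{\beta/T})$. In both cases $\omega\leq C$. The two large parameters of the problem are
\[\Theta=\beta+T\omega^2,\qquad M=\sum_OM_j,\quad\text{where } M_j=\min(\beta,\Theta u_j).\]
They satisfy $\beta\leq M\leq 2\Theta$ and $\Theta\leq 2(\beta+T\omega_0^2)$. If $Z\neq\emptyset$, then $\Theta\leq CT\omega^2$.

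\begin{remark}
For $m=1$ and equal $a_j$, the Hessian of $\Phi$ in the coordinates $x_j/a_j$ has radial eigenvalue about $\beta$. Its other eigenvalues are about $\beta+2T/n$, and $M$ is about $\min(n\beta,\Theta)$. In general, $M$ measures the curvature of the phase under rescaling, and it can be far smaller than $\Theta$.
\end{remark}

\subsection{A local estimate}
We will need to move the contour slightly. Let $\ha$ be any real point with $\ha_Z=a_Z$ and $|\ha_j/a_j-1|\leq\beta^{-1/4}$ on $O$. By Lemma \ref{lem:limit}, $\ha$ lies in the cone of $P$, and in the regular case also in that of $P_1$. All estimates in this section are uniform in $\ha$. For the rest of the section we write $u_j=1/\ha_j$, which changes $u_j$ by a factor $1+o(1)$.

Let $x=\ha+i\xi$. For $j\in Z$, put $\zeta_j=1+i\xi_j$. For $j\in O$, put $\zeta_j=x_j/\ha_j=1+i\tau_j$ and $\theta_j=\arctan\tau_j$. For $S\subset O$, define
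\[N_S^2=\sum_Su_j\sin^2\theta_j,\qquad N^2=N_O^2+|\xi_Z|^2,\qquad \Delta=\Re q(x)-q(\ha).\]
These quantities are nonnegative and nondecreasing along rays in $\xi$. We often use $\sin^2\theta_j\leq 2\log|\zeta_j|$. The variables in $S$ contribute $O(N_S)$ to $\pi(x)-\pi(\ha)$, and $O(N_S^2)$ to its real part. Finally, let
\[\sigma(x)=\pi_1(\ha)/\pi_1(x).\]
This function is homogeneous of degree one, and it will serve as a radial coordinate.

\begin{lemma}\label{lem:local}
There is $\delta_0>0$ such that the following holds when $N\leq\delta_0$. Put $\tau=\Im\sigma$, $\lambda=1+i\tau$, and
\[W_O=\sum_Ou_j|1-\lambda/\zeta_j|^2,\qquad W_Z=|\xi_Z-\tau a_Z|^2.\]
Then $|\tau|\leq CN_O$, $\ cW_O\leq \Re\sigma-1\leq CW_O\leq CN_O^2$, and
\begin{equation}\label{eq:local}
\Delta\geq c(\omega_0^2W_O+W_Z).
\end{equation}
If $|Z|=m$, then also
\begin{equation}\label{eq:localQ}
\log|Q(x)/Q(\ha)|\geq -CN\sqrt\Delta-o(N^2).
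\end{equation}
\end{lemma}

\begin{proof}
The first claims follow from $\pi_1(\ha)(\Re\sigma-1)=\sum u_j|1-\sigma/\zeta_j|^2$. Next, $\Re\lambda(\lambda/\zeta_j-1)=-|1-\lambda/\zeta_j|^2$. Consequently,
\begin{equation}\label{eq:expand}
\lambda\bigl(\pi(x/\lambda)-\pi(\ha)\bigr)\text{ is }O(\sqrt{W_O}),\text{ with real part }O(W_O).
\end{equation}
Also $\lambda(x_Z/\lambda-a_Z)=i(\xi_Z-\tau a_Z)$ is purely imaginary.

\emph{The flat case.} Here $Q=1+\pi_1e_1(x_Z)+O(|x_Z|^2)$, and
\begin{equation}\label{eq:flat}
q=e_1(x_Z)-\pi_1h(x_Z)+q_3,\qquad h=e_1^2-e_2,\qquad q_3=O(|x_Z|^3).
\end{equation}
The quadratic form $h$ is positive definite. With $\sigma_1=\Re\sigma$, the first two terms contribute to $\Delta$ exactly
\[\pi_1(\ha)\Bigl((1-\sigma_1^{-1})h(a_Z)+\sigma_1|\sigma|^{-2}h(\xi_Z-\tau a_Z/\sigma_1)\Bigr)\geq c(\omega_0^2W_O+W_Z).\]
Expand $q_3(x)=\lambda q_3(x/\lambda)$ about $\ha$ in the variables $(x_Z,\pi)$. By \eqref{eq:expand}, it contributes $O\bigl((\omega_0+\sqrt{W_Z})(\omega_0^2W_O+W_Z)\bigr)$. This proves \eqref{eq:local}. Expanding $\log Q$ about $\ha$ gives $\log|Q(x)/Q(\ha)|=O(|\xi_Z|N+\omega_0N^2)$. Since $|\xi_Z|\leq C(\sqrt\Delta+\omega_0N)$, we obtain \eqref{eq:localQ}.

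\emph{The regular case.} We use a parallel-sum identity of the kind that underlies the Marcus--Lopes inequality \cite{ML}. Let $X_j=P_1/\d_jP_1$ and $\iota_j=q/(mX_j)$. Since $\sum\d_jP_1=mP$, we have $\sum\iota_j=1$ and $q/m=\sum X_j|\iota_j|^2$. Lemma \ref{lem:basic}(1) gives $\Re X_j(x)\geq X_j(\ha)$, and hence
\begin{equation}\label{eq:sos}
\Delta\geq m\sum_jX_j(\ha)\,|\iota_j(x)-\iota_j(\ha)|^2.
\end{equation}

Put $\lambda'=q(x)/q(\ha)$ and $x'=x/\lambda'$. Let $\eta_j=x_j'-a_j$ on $Z$ and $\eta_j=1-\ha_j/x_j'$ on $O$, and write $|\eta|_*^2=|\eta_Z|^2+\sum_Ou_j|\eta_j|^2$. Then $|\eta|_*\leq CN$ and $|\eta_j|\leq C$. Use the coordinates $x_j$ on $Z$ and $x_j/\ha_j$ on $O$. In these coordinates, let $d$ be the difference of the gradients of $\log P_1$ at $x'$ and at $\ha$, and let $\mathsf H$ be the Hessian of $-\log P_1$ at $\ha$. For $j\in O$,
\[\d_j\log P_1=x_j^{-1}-\sum_ss\,x_j^{-s-1}\d_{\pi_s}\log\psi_{m-1}.\]
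So $X_j(\ha)\geq c\ha_j$ on $O$, while $X_j(\ha)\geq c$ on $Z$. As $\iota_j$ is homogeneous of degree zero, \eqref{eq:sos} gives $\Delta\geq c|d|_*^2$. The same formula gives the Euclidean bounds
\[|d+\mathsf H\eta|\leq C|\eta|_*^2,\qquad |(\mathsf H-1)\eta'|\leq C|\eta'|_*\quad\text{for all }\eta'.\]

We claim that $\mathsf H\geq c$. Condition \eqref{eq:ratio} for $P_1$ follows from Lemma \ref{lem:basic}(3), with $b^+=\max(\ha^{(j)},1)$. Indeed, if $|Z|=m$, the sum there retains either a term from $Z$ or all terms from $O$. If $|Z|<m$, it is at least $1-o(1)$. Now apply Lemmas \ref{lem:lossy} and \ref{lem:basic}(1) to $R\eta'$, for a real unit vector $\eta'$. We get $R^2\mathsf H(\eta',\eta')\geq c\log(1+R^2)-C$. A large fixed $R$ proves the claim.

Since $\mathsf H^{-1}=1-\mathsf H^{-1}(\mathsf H-1)$, it follows that $|\eta|_*\leq C|d|_*+C|\eta|_*^2$. Thus $|\eta|_*^2\leq C\Delta$ for small $\delta_0$. Moreover $|\sigma-\lambda'|\leq C|\eta|_*$ and $\Re\lambda'-1=\Delta/q(\ha)$, so $|\lambda-\lambda'|\leq C\sqrt\Delta$. This proves \eqref{eq:local}.

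If $|Z|=m$, then $Q(x)=Q(x/\lambda)$. By \eqref{eq:expand}, $\log|Q(x)/Q(\ha)|=O(N\sqrt{W_O+W_Z})$, and \eqref{eq:localQ} follows.
\end{proof}

\subsection{Global estimates}
For a small constant $\varepsilon>0$, split the indices into
\[L=\{j\in O\mid 1/a_j\leq\varepsilon\},\qquad H=\{1,\dots,n\}\setminus L.\]
We may assume that $H$ is independent of $\nu$. Put
\[\cD=T\Delta+\beta\sum_Ou_j\log|\zeta_j|.\]

\begin{prop}\label{prop:global}
There are numbers $p_j$ satisfying \eqref{eq:p} such that, for all $\xi$,
\[|e^{\Phi(x)-\Phi(\ha)}|\leq e^{-c\cD}\prod_{j=1}^n|\zeta_j|^{-\beta(1-p_j)}.\]
\end{prop}

\begin{proof}
Let $\cE=\log\|P\|+T\Delta/\beta$. It suffices to prove
\begin{equation}\label{eq:goal}
\cE\geq\sum(1-p_j)\log|\zeta_j|+cT\Delta/\beta,
\end{equation}
and then increase $p_j$ by a small multiple of $u_j$ on $O$. If $Z=\emptyset$, this follows from Lemma \ref{lem:basic}(4), because $w_j\leq Cu_j\to0$. So assume $Z\neq\emptyset$, whence $T\geq c\beta$. Until we fix $\varepsilon$, the constants below are independent of it.

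Apply Lemma \ref{lem:lossy} to $E$, with $x_0=1-q(\ha)-i\Im q(x)$. Condition \eqref{eq:ratio} holds as in the preceding proof, with $Z\cup\{0\}$ in place of $Z$. Since $\|E\|=(1+\Delta)\|P\|$, we obtain
\[\cE\geq\sum(1-p^0_j)\log|\zeta_j|+T\Delta/(2\beta)-C_0,\]
where the $p_j^0$ satisfy \eqref{eq:p} with a constant $c=c_0\leq 1/2$. Consider
\[\mathcal B=\sum_H\log|\zeta_j|+\frac{T\Delta}{\beta}+\frac1{2\varepsilon}\sum_Lu_j\log|\zeta_j|.\]
If $\mathcal B\geq 2C_0/c_0$, replacing $C_0$ by $c_0\mathcal B/2$ gives \eqref{eq:goal}.

Suppose instead that $\mathcal B\leq 2C_0/c_0$. Then $N\leq C$ and $N_L^2\leq C\varepsilon$. Let $x^H$ be obtained from $x$ by setting $\xi_L=0$, and let $\Pi=\log|P(x^H)/P(\ha)|$. As $\Pi\geq 0$, we have $|Q(x^H)|\geq c$. The gradient of $\log Q$ at $x^H$ is real up to $O(N)$. So for small $\varepsilon$,
\begin{equation}\label{eq:perturb}
\log|Q(x)|=\log|Q(x^H)|+O(NN_L).
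\end{equation}

We claim that $N^2\leq C(\Pi+\Delta+N_L^2)$. The right side is nondecreasing along rays and $N$ is bounded, so we may assume $N\leq\delta_0$. By \eqref{eq:local}, $N^2\leq C(N_{H\cap O}^2+N_L^2+\Delta)$. This proves the claim if $H=Z$. Otherwise $|Z|=m$, and \eqref{eq:localQ} and \eqref{eq:perturb} give
\[\Pi\geq cN_{H\cap O}^2-CN(\sqrt\Delta+N_L)-o(N^2).\]
The claim follows in this case too.

Combining the claim with \eqref{eq:perturb}, we get
\[\cE\geq\sum_L(1-Cu_j)\log|\zeta_j|+cN^2+T\Delta/(2\beta).\]
Fix $\varepsilon$ so small that $Cu_j\leq 1/2$ on $L$. The $\zeta_j$ with $j\in H$ are bounded, so $\sum_H\log|\zeta_j|\leq C_\varepsilon N^2$. This gives \eqref{eq:goal} again. For each $j$, take the larger $p_j$ from the two cases.
\end{proof}

\begin{lemma}\label{lem:D}
If $N\leq\delta_0$, then $\cD\geq c\Theta(W_O+W_Z/\omega^2)$. If $N\geq\delta$ for a fixed $0<\delta\leq\delta_0$, then one of the following holds, with constants depending on $\delta$:
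\begin{enumerate}
\item $Z\neq\emptyset$ and $\cD\geq cT$;
\item with $Y=C\prod_O|\zeta_j|^{Cu_j}$, there is $\tau=\tan\theta$ such that $|\tau|\leq Y$ and
\[\cD\geq c\Theta\,U_\theta,\qquad U_\theta=\sum_Ou_j\sin^2(\theta_j-\theta)+\frac{|\xi_Z-\tau a_Z|^2}{\omega^2Y^2}+\mathbf 1_{|\tau|\leq c}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lem:local} and the bounds on $\Theta$. For the second, choose $s\geq 1$ with $N(\xi/s)=\delta$. Let $\tau',W_O',W_Z'$ be the quantities attached to $\xi/s$, and recall that $\cD(\xi)\geq\cD(\xi/s)$.

If $N_O(\xi/s)$ is less than a small multiple of $\delta$, then $W_Z'\geq c$, and \eqref{eq:local} gives (1). Otherwise, the indices with $|\tau_j|\geq cs$ have total weight $\sum u_j\geq c$. So $s\leq Y$. Put $\tau=s\tau'$. Then
\[W_O'=\sum_Ou_j\frac{(\tau_j-\tau)^2}{s^2+\tau_j^2},\qquad W_Z'=\frac{|\xi_Z-\tau a_Z|^2}{s^2}.\]
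If $|\tau'|$ is at most a small multiple of $\delta$, then $W_O'+W_Z'\geq c$. If not, then $s\leq C|\tau|$, and so $W_O'\geq c\sum u_j\sin^2(\theta_j-\theta)$. Either way (2) holds.
\end{proof}

\section{Estimates for the integral}

\subsection{Separating the variables}
We return to $u_j=1/a_j$, and put $\kappa_j=\beta+\Theta u_j$. Define $z\in\C^H$ by $z_j=(x_j-a_j)/\omega$ on $Z$ and $z_j=x_j-a_j$ on $H\cap O$. Let
\[v_j(x_j)=(x_j^{-s}-a_j^{-s})_{s=1}^m,\qquad v=\sum_Lv_j(x_j),\]
and define $g$ by
\[\Phi(x)-\Phi(a)=\Theta g(z,v)+\sum_L\bigl(t_j(x_j-a_j)-\beta\log(x_j/a_j)\bigr).\]
Then $g(0)=0$ and $\nabla_zg(0)=0$. The functions $g$ are holomorphic and uniformly bounded on a fixed ball. Indeed, by Lemma \ref{lem:limit} and \eqref{eq:flat} this holds up to a term linear in $z$, and that term is bounded because $\nabla_zg(0)=0$. We may assume that $g$ and $\sigma=\sigma(z,v)$ converge.

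Let $\alpha=\nabla_vg(0)$, so that $\Theta\alpha=-\nabla_\pi(Tq+\beta\log Q)$ at $a$. This real vector is bounded and does not depend on $\varepsilon$. We have $-\d_{\pi_1}q\geq c\omega_0^2$ at $a$. In the flat case this follows from \eqref{eq:flat}. In the regular case, Newton's inequality gives
\[-\d_{\pi_1}q=(\psi_{m-1}^2-\psi_{m-2}\psi_m)/\psi_m^2\geq q^2/m.\]
Hence $\Theta\alpha_1\geq c\Theta-C\beta$. For small $\varepsilon$, all $j\in L$, and small $y\in\R^m$, it follows that
\begin{equation}\label{eq:tilt}
\Re\,\Theta(\alpha+y)\cdot\bigl(v_j(x_j)-v_j(\ha_j)\bigr)\leq (C_1\beta-c\Theta)u_j\sin^2\theta_j.
\end{equation}
Here $C_1$ is independent of $\varepsilon$. We now fix $\varepsilon$, requiring also that $4C_1\varepsilon\leq1$.

\begin{lemma}\label{lem:polya}
Let $t>0$, $\beta\geq 4$ and $b=(\beta-1-\sqrt{\beta-1})/t$. There is a probability measure $\gamma$ on $b+i\R$ such that
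\[\frac{\Gamma(\beta)t^{1-\beta}}{2\pi i}\int_{b+i\R}e^{tx}x^{-\beta}h(x)\,dx=\int h\,d\gamma\]
for every $h$ holomorphic near $\{\Re x\geq b\}\cup\{\infty\}$. Moreover, $\int|\Im x/b|^{3/4}d\gamma=O(\beta^{-3/8})$.
\end{lemma}

\begin{proof}
The function $\phi(s)=e^{bs}(1-s/t)_+^{\beta-1}$ is convex and decreasing on $[0,\infty)$. By P\'olya's criterion \cite{Pol}, $\phi(|s|)$ is the characteristic function of a probability measure, which we transport to $b+i\R$. The identity then holds for $h=e^{-sx}$ with $s\geq0$. Integrating in $s$ gives it for powers of $1/x$, and uniform approximation gives it in general.

Convexity yields $1-\phi(s/b)\leq\min(1,Cs/\sqrt\beta)$. The moment in question is a constant multiple of $\int_0^\infty(1-\phi(s/b))s^{-7/4}ds$, so the bound follows.
\end{proof}

Let $B=\{j\mid j>AM\}$, for a large constant $A$. Since $M_j\leq M/(j-m)$, we can choose $A$ so that $B\subset L$ and
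\[\Theta u_j\leq 1,\qquad \beta p_j\leq 1/4,\qquad 2C_1\beta u_j\leq 1/2\qquad(j\in B).\]
The saddle equation gives $t_ja_j=\beta+O(1)$ on $B$. For $j\in B$, let $\ha_j$ and $\gamma_j$ be the point and the measure of Lemma \ref{lem:polya} for $t=t_j$. Thus $\ha_j/a_j=1+O(\beta^{-1/2})$. For $j\notin B$, put $\ha_j=a_j$. For $j\in O\setminus B$, put
\[d\gamma_j=\sqrt{\beta/2\pi}\;e^{it_j\xi_j}\zeta_j^{-\beta}d\tau_j.\]
We apply Lemma \ref{lem:polya} to the variables in $B$, one at a time. Proposition \ref{prop:global} justifies Fubini's theorem at each stage. Equation \eqref{eq:zero} becomes
\begin{equation}\label{eq:zero2}
\int d\mu=0,\qquad d\mu=e^{\Theta g}\,dz\prod_Ld\gamma_j,
\end{equation}
where $dz$ is Lebesgue measure on $i\R^H$. As $\Theta v(\ha)=o(M)$, Proposition \ref{prop:global} gives
\begin{equation}\label{eq:mu}
d|\mu|\leq e^{o(M)-c\cD}\prod_Z|\zeta_j|^{-c\beta}\frac{d\xi_j}{\omega}\prod_O|\zeta_j|^{\beta p_j}d|\gamma_j|.
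\end{equation}

\subsection{Localization}

\begin{lemma}\label{lem:product}
Fix $c'>0$. Suppose that $0\leq\rho_j\leq(1-c)\beta$, $\sum\rho_j\leq C\beta$, and $\rho_j\leq 1/2$ on $B$. Then, uniformly in $\theta$,
\[\prod_O\int|\zeta_j|^{\rho_j}e^{-c'\Theta u_j\sin^2(\theta_j-\theta)}d|\gamma_j|\leq e^{o(M)-cM\sin^2\theta}\prod_O(\beta/\kappa_j)^{1/2}.\]
\end{lemma}

\begin{proof}
For $j\in B$, Lemma \ref{lem:polya} bounds the factor by $\exp(-c'M_j\sin^2\theta+o(M_j+\rho_j))$.

Next let $j\notin B$ and $M_j\leq\sqrt\beta$. There are at most $AM$ such indices. The measure $|\zeta_j|^{\rho_j}d|\gamma_j|$ has mass $(1-\rho_j/\beta)^{-1/2}(1+o(1))$, and it gives mass $O(e^{-c\beta^{3/4}})$ to $\{|\tau_j|\geq\beta^{-1/8}\}$. So the factor is at most $\exp(-c'M_j\sin^2\theta+o(M_j+1)+C\rho_j/\beta)$. Over the two groups treated so far, $\sum\log(\kappa_j/\beta)\leq M/\beta$.

At most $M/\sqrt\beta$ indices remain, so we may lose a constant for each. We have
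\[\beta\log|\zeta_j|+\Theta u_j\sin^2(\theta_j-\theta)\geq cM_j\sin^2\theta.\]
Use half of the decay for this inequality, and integrate the other half in $\theta_j$. This bounds the factor by $C(\beta/\kappa_j)^{1/2}e^{-cM_j\sin^2\theta}$.
\end{proof}

For a small fixed $\delta>0$, define
\[\cN=\Theta^{-|Z|/2}\prod_O(\beta/\kappa_j)^{1/2},\qquad J(\lambda)=\int_{N\leq\delta}e^{\Theta(\lambda-\sigma)^2}d\mu.\]
The function $J$ is entire, and $\cN=e^{o(\Theta)}$.

\begin{prop}\label{prop:reduce}
We have
\begin{equation}\label{eq:reduce}
\int d\mu=\sqrt{\Theta/\pi}\int_\R J(1+i\tau)\,d\tau+O(\sqrt\Theta\,\cN e^{-cM}),
\end{equation}
and for all real $\tau$,
\begin{equation}\label{eq:Jbound}
|J(1+i\tau)|\leq\cN e^{o(M)-cM\tau^2}.
\end{equation}
\end{prop}

\begin{proof}
The first term on the right of \eqref{eq:reduce} equals $\mu(N\leq\delta)$, by the Gaussian integral. To bound $|\mu|(N\geq\delta)$, we use \eqref{eq:mu} and Lemma \ref{lem:D}. The region where alternative (1) holds contributes at most $\omega^{-m}e^{o(M)-cT}\leq e^{-c\Theta}$, since $\omega^{-2}\leq T$.

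In alternative (2), changing $\tau$ by at most $\Theta^{-1/2}$ preserves the inequality up to constants. Therefore
\[e^{-c\cD}\leq C\sqrt\Theta\,Y^2\int_{-\pi/2}^{\pi/2}e^{-c'\Theta U_\theta}d\theta.\]
Integrating over $\xi_Z/\omega$ gives a factor $CY^{|Z|}\Theta^{-|Z|/2}$. The powers of $Y$ only add $Cu_j$ to the exponents $\beta p_j$. Lemma \ref{lem:product} now gives the error term in \eqref{eq:reduce}.

On $\{N\leq\delta\}$, Lemma \ref{lem:local} gives $(\Re\sigma-1)^2\leq C\delta^2W_O$. So for small $\delta$ and $\tau=\tan\theta$, Lemma \ref{lem:D} bounds $e^{-c\cD}|e^{\Theta(1+i\tau-\sigma)^2}|$ by
\begin{equation}\label{eq:point}
\exp\Bigl(-c\Theta\Bigl[\sum_Ou_j\sin^2(\theta_j-\theta)+\frac{|\xi_Z-\tau a_Z|^2}{\omega^2}+(\tau-\Im\sigma)^2\Bigr]\Bigr).
\end{equation}
For $|\tau|\geq1$, the last term in the bracket is at least $\tau^2/4$. Thus \eqref{eq:Jbound} follows from Lemma \ref{lem:product}.
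\end{proof}

\section{Nonvanishing of the integral}

\subsection{The one-variable integrals}
For $j\in L$ and small $y\in\C^m$, put
\[\varphi_j(x_j,y)=t_j(x_j-a_j)-\beta\log(x_j/a_j)+\Theta(\alpha+y)\cdot v_j(x_j).\]
The point $a_j$ is critical for $\varphi_j(\cdot,0)$. On $a_j+i\R$, inequality \eqref{eq:tilt} for the base point $a$ gives
\[\Re\varphi_j(x_j,0)\leq-\tfrac\beta2\log|\zeta_j|-c\Theta u_j\sin^2\theta_j.\]
As functions of $(x_j/a_j,y)$, the $\varphi_j/\kappa_j$ therefore form a bounded family near $(1,0)$, with uniformly nondegenerate critical points. Since $\Theta u_j/\kappa_j\leq M_j/\beta$, the critical point and the critical value of $\varphi_j(\cdot,y)$ satisfy
\begin{equation}\label{eq:critj}
x_j(y)/a_j=1+O(M_j/\beta),\qquad \ell_j(y)=O(\Theta u_jM_j/\beta).
\end{equation}
Put $\ell=\Theta^{-1}\sum_L\ell_j$. These functions are uniformly bounded on a fixed ball. They vanish to second order at $0$, where their Hessians are real and negative semidefinite.

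\begin{lemma}\label{lem:mgf}
Uniformly for $y$ in a fixed complex ball about $0$,
\[\prod_L\int e^{\Theta(\alpha+y)\cdot v_j}d\gamma_j=e^{\Theta\ell(y)+o(M)}\prod_L(\beta/\kappa_j)^{1/2},\]
where the term $o(M)$ is holomorphic in $y$.
\end{lemma}

\begin{proof}
For $j\notin B$, apply Lemma \ref{lem:laplace} with large parameter $\kappa_j$. The result is uniform in $j$ by compactness. The tails are controlled by the bound above and by $|\Theta y\cdot v_j|\leq C|y|\kappa_j$. The second derivative of $\varphi_j$ in $x_j/a_j$ at the critical point is $\kappa_je^{O(M_j/\beta)}$. So the $j$-th factor is
\[(\beta/\kappa_j)^{1/2}\exp\bigl(\ell_j(y)+O(M_j/\beta)+o(1)\bigr).\]
There are at most $AM$ such indices.

For $j\in B$, we have $|\Theta(\alpha+y)\cdot v_j|\leq CM_j|1-a_j/x_j|\leq C$. By Lemma \ref{lem:polya}, the factor is $e^{o(M_j)}$. Both $\ell_j$ and $\log(\kappa_j/\beta)$ are $o(M_j)$ as well.
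\end{proof}

\subsection{The radial integral}

\begin{prop}\label{prop:J}
Let $\delta$ be small enough. On a fixed disc about $\lambda=1$, we have
\[J(\lambda)=\cN\exp\bigl(\cC(\lambda)+o(M)\bigr),\]
where $\cC$ and the error term are holomorphic and $\cC=O(M)$. Moreover, $\cC(\lambda_0)=\cC'(\lambda_0)=0$ at $\lambda_0=\sigma(a)=1+o(1)$.
\end{prop}

\begin{proof}
\textbf{Step 1: truncation.} For $s\in i\R^m$, write $p=(z,s,\lambda-1)$ and
\[f(v,p)=g(z,v)-\alpha\cdot v+(\lambda-\sigma(z,v))^2+K(v-s)\cdot(v-s).\]
In the limit, $f$ and its gradient vanish at the origin. Choose $K$, independently of $\delta$, so that the limit of $f_{vv}(0,0)$ is positive definite. The Gaussian integral gives
\[J(\lambda)=(K\Theta/\pi)^{m/2}\int_{i\R^m}\int_{N\leq\delta}e^{\Theta f(v,p)}e^{\Theta\alpha\cdot v}\prod_Ld\gamma_j\;dz\,ds,\]
with Lebesgue measure $ds$.

We have $|\Re v|\leq CN_L^2+o(1)$ and $|\Im v|\leq CN_L$. Use \eqref{eq:mu}, and \eqref{eq:point} with $\tau=0$. For small $\delta$, they bound the integrand by
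\begin{equation}\label{eq:trunc}
\exp\bigl(o(\Theta)+C\Theta|\lambda-1|-c\Theta(N_L^2+|z|^2+|s|^2)\bigr)
\end{equation}
times a measure in $x_L$ of mass $e^{o(\Theta)}$. Choose constants $\delta\gg\delta_1\gg\delta_2\gg\delta_3>0$, and let $|\lambda-1|\leq\delta_3$. At the cost of an error $O(e^{-c\Theta\delta_2^2})$, we may restrict the integral to $N_L\leq\delta_1$ and $|(z,s)|\leq\delta_2$.

\textbf{Step 2: integration over $x_L$.} On this region, replace $e^{\Theta f}$ by the Fourier integral of Lemma \ref{lem:fourier}. Its radius $\rho$ is small and is chosen before $\delta_1$. For real $|y|\leq\rho$ we have $|G(y,p)|\leq e^{C\Theta|p|+o(\Theta)}$. By \eqref{eq:tilt}, and Lemma \ref{lem:product} with $\rho_j=2C_1\beta u_j$ on $L$,
\[\int_{N_L\geq\delta_1}|e^{\Theta(\alpha+y)\cdot v}|\prod_Ld|\gamma_j|\leq e^{o(\Theta)-c\Theta\delta_1^2}.\]
So we may now drop the restriction on $N_L$ and apply Lemma \ref{lem:mgf}.

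In the limit, the resulting phase in $y$ has a nondegenerate maximum at $y=0$ when $p=0$. By Lemma \ref{lem:laplace}, the integral over $x_L$ equals
\[e^{\Theta\cV(p)+o(M)}\prod_L(\beta/\kappa_j)^{1/2},\]
where $\cV(p)$ is the critical value of $f(v,p)-y\cdot v+\ell(y)$ in $(v,y)$. The errors made in this step are negligible, because this expression has modulus at least $e^{-C\Theta|p|-o(\Theta)}$.

\textbf{Step 3: integration over $(z,s)$.} The limit of $\cV$ vanishes at $0$, together with its gradient. Comparison with \eqref{eq:trunc} shows that, for $\lambda=1$ and imaginary $(z,s)$, its real part is at most $-c(|z|^2+|s|^2)$. Apply Lemma \ref{lem:laplace} once more. Since $\Theta^{-|H|/2}\prod_L(\beta/\kappa_j)^{1/2}=\cN e^{o(M)}$, we obtain the stated formula, with $\cC(\lambda)$ the critical value of $\Theta\cV$ in $(z,s)$. The error from Step 1 is negligible for small $\delta_3$.

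\textbf{Step 4: the size of $\cC$.} Unwinding the definitions, $\cC(\lambda)$ is the critical value of
\[\Theta\bigl(f(v,p)-y\cdot v\bigr)+\sum_L\varphi_j(x_j,y)\]
in the variables $(x_L,v,y,z,s)$. The equations for $s$ and $y$ say that $s=v=\sum_L v_j(x_j)$. Hence
\[\cC(\lambda)=\Phi(x)-\Phi(a)+\Theta(\lambda-\sigma(x))^2,\]
where $x=x(\lambda)$ is a critical point of the right side. In particular,
\[\cC'(\lambda)=2\Theta(\lambda-\sigma),\qquad \nabla\Phi(x)=\cC'(\lambda)\nabla\sigma(x).\]
At $\lambda_0$ we have $x=a$, so $\cC(\lambda_0)=\cC'(\lambda_0)=0$.

The functions $q$, $\sigma$ and $P$ are homogeneous, and $\nabla\Phi(a)=0$. Euler's identity therefore gives
\[\sigma\,\cC'=x\cdot\nabla\Phi(x)=\Phi(x)-\Phi(a)+\beta\log\frac{P(x)}{P(a)}.\]
By \eqref{eq:critj} and $P=Q\prod_Ox_j$, the last term is $O(M)$. Thus
\[\tfrac12(\lambda+\sigma)\,\cC'=\cC+O(M).\]
Both $\lambda$ and $\sigma$ are close to $1$, so Gr\"onwall's inequality gives $\cC=O(M)$.
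\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:J}, a subsequence of $M^{-1}\log(J/\cN)$ converges near $\lambda=1$ to a holomorphic function $F$ with $F(1)=F'(1)=0$. By \eqref{eq:Jbound}, $\Re F(1+i\tau)\leq-c\tau^2$. Since $M\geq\beta\to\infty$, Lemma \ref{lem:laplace} applies with large parameter $M$. For a small fixed $\delta_4>0$, it gives
\[\Bigl|\int_{|\tau|\leq\delta_4}J(1+i\tau)\,d\tau\Bigr|=\cN e^{o(M)}.\]
By \eqref{eq:Jbound}, the range $|\tau|\geq\delta_4$ contributes $O(\cN e^{-cM})$. Now \eqref{eq:reduce} shows that $\int d\mu\neq0$ for large $\nu$. This contradicts \eqref{eq:zero2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
If $n-r\leq m$ on $\mathcal F$, with $m\geq 1$, take $\beta=\max(1,\beta_1,\dots,\beta_m)$. This also covers $r=n$, since $E_{n,n}$ is a monomial. Conversely, a common exponent $\beta>0$ forces $n-r\leq 2\beta$, by \cite[Theorem 6.6]{KMS}.
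\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:taylor}]
The coefficient of $z^k$ is the value of $(-1)^{|k|}\d^kE_{n-m,n}^{-\beta}/k!$ at $(1,\dots,1)$. It is nonnegative by Theorem \ref{thm:main}.
\end{proof}

\end{document}
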